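\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{Adelic approximation on spheres by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\footnotetext{MSC~$2020$: 11R56, 11E12, 11J13.}

\begin{abstract}
We give a short proof of Gaudron's adelic Dirichlet theorem on a quadric $q=1$, with the same constants and over the same fields. It uses a reflection, Gauss's inequality for a product of two linear forms, and the definition of the Hermite constants of the field. Neither the quadratic Siegel lemma nor Minkowski's second theorem is assumed. For a positive-definite integral form in $n$ variables, a direct descent divides the known constant by $2^{n-1/2}$, and an example shows that its linear dependence on $\det q$ is optimal.
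\end{abstract}

\maketitle

\section{Introduction}
Consider a positive-definite quadratic form $q$ on $\mathbb{R}^{n}$, $n\ge1$, and a point $\alpha$ of the ellipsoid $q=1$. Dirichlet's theorem provides good rational approximations to $\alpha$, but they need not lie on the ellipsoid. Kleinbock and Merrill~\cite{km} obtained approximations that do when $q$ is a sum of squares, and Moshchevitin~\cite{mo} treated integral forms with an explicit constant. In 2024, Gaudron~\cite{ga} lowered this constant. He also extended the result to indefinite forms, to algebraic extensions of $\mathbb{Q}$ and to several places at once.

Our purpose is to give a simpler proof of this adelic theorem, which is Theorem~\ref{main} below. We begin with the Euclidean case. Hermite's constant $\gamma_{n}$ is the least number such that every positive-definite form of determinant $\Delta$ on a lattice of rank $n$ takes a non-zero value at most $\gamma_{n}\Delta^{1/n}$.

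\begin{theo}\label{eucl}
Let $q$ be a positive-definite quadratic form on $\mathbb{R}^{n}$ whose symmetric matrix has integer entries and which takes the value $1$ on $\mathbb{Q}^{n}$. Let $\alpha\in\mathbb{R}^{n}$ satisfy $q(\alpha)=1$ and let $T\ge\gamma_{n}^{n/2}\sqrt{\det q}$. Then there is $(x,y)\in\mathbb{Z}^{n}\times\mathbb{Z}$ with $1\le y\le T$,
\[q\left(\frac{x}{y}\right)=1\quad\text{and}\quad q\left(\alpha-\frac{x}{y}\right)\le\frac{4\gamma_{n}^{n}\det q}{yT}.\]
\end{theo}

This contains \cite[Theorem 1.1]{ga}, where the numerator is $\sqrt{8}(2\gamma_{n})^{n}\det q$ and the lower bound on $T$ is $2^{n/2}$ times larger. Whether the dependence on $\det q$ is optimal was left open there. We show in \S~\ref{opt} that it is, for every $n\ge2$.

In all these statements one looks for a small zero of $Q(x,y)=q(x)-y^{2}$ with $y\ne0$. The proof in~\cite{ga} twists the norm by a hyperbolic rotation, whose properties are worked out in five lemmas. It then imports three arguments from~\cite{fq} (the key lemma, Corollary~3.2 and part of the proof of Theorem~7.1), together with the adelic second theorem of Minkowski~\cite{cds}.

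For Theorem~\ref{eucl} we need no twist: we minimize a \emph{linear} form on the integral zeros of $Q$, and the descent becomes an identity. In the adelic case we replace the rotation by a \emph{reflection}. It is automatically an involutive isometry of determinant $-1$, and it moves all vectors in a single direction, so the local estimates fit in one short lemma. Two further lemmas, of one paragraph each, take the place of all the imported results. No successive minima appear, the dichotomy on the first minimum made in~\cite{ga} is not needed, and the two main theorems of that paper are proved together. We quote only the elementary formalism of heights.

Several ideas are borrowed. Descent on the zeros of a quadratic form is due to Cassels~\cite{ca}; see also \cite{bd} and, for small isotropic vectors in Lorentzian lattices, \cite{ba}. Twisting by an isometry comes from~\cite{km}. Our reflection yields the same norm as Gaudron's rotation, and we keep his plan of passing through a totally isotropic subspace of small height. The construction of such subspaces goes back to Schlickewei~\cite{sc} and Vaaler~\cite{va}, and we follow the form given to it by Gaudron and R\'emond~\cite{fq}.

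Throughout, $b$ and $B$ are the symmetric bilinear forms with $b(x,x)=q(x)$ and $B(z,z)=Q(z)$. We shall use the identity
\begin{equation}\label{id}
q(y\alpha-x)=2y\bigl(y-b(x,\alpha)\bigr)\qquad\text{when $q(\alpha)=1$ and $q(x)=y^{2}$.}
\end{equation}

\section{Proof of Theorem~\ref{eucl}}
Put $D=\gamma_{n}^{n/2}\sqrt{\det q}$ and $t=T/D\ge1$.

\subsection{The linear form}
Define
\[\ell(x,y)=\frac{t}{2}\bigl(y-b(x,\alpha)\bigr)+\frac{1}{2t}\bigl(y+b(x,\alpha)\bigr).\]
Then $\ell=B(\cdot,p)$, where $p=-\frac12\bigl((t-t^{-1})\alpha,\,t+t^{-1}\bigr)$ satisfies $Q(p)=-1$. As $Q$ has signature $(n,1)$, it is positive-definite on $\ker\ell$, and $Q+2\ell^{2}$ is positive-definite on $\mathbb{R}^{n+1}$. By hypothesis $Q$ has zeros in $\mathbb{Z}^{n+1}\setminus\{0\}$, so we can choose one, $z$, with $|\ell(z)|$ minimal. It is primitive, and we may assume $\ell(z)>0$.

\subsection{The Euclidean lattice}
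Let $\pi(a)=a-\ell(a)z/\ell(z)$ be the projection onto $\ker\ell$ along $z$, and complete $z$ to a basis $z,a_{1},\ldots,a_{n}$ of $\mathbb{Z}^{n+1}$. The vectors $\pi(a_{j})$ form a basis of $\Gamma=\pi(\mathbb{Z}^{n+1})$. The Gram determinant of $z,\pi(a_{1}),\ldots,\pi(a_{n})$ for $B$ is $-\det q$. It does not change if $z$ is replaced by $-\ell(z)p$, which is congruent to $z$ modulo $\ker\ell$ and orthogonal to $\ker\ell$. Hence $Q$ has determinant $\det q/\ell(z)^{2}$ on $\Gamma$.

\subsection{The descent}
For $a\in\mathbb{Z}^{n+1}$, the vector $z'=Q(a)z-2B(a,z)a$ is an integral zero of $Q$, and
\[\ell(z')=Q(\pi(a))\,\ell(z).\]
If $\pi(a)\ne0$, this number is positive, so $Q(\pi(a))\ge1$ by the choice of $z$. Therefore $1\le\gamma_{n}^{n}\det q/\ell(z)^{2}$, that is, $\ell(z)\le D$.

\subsection{Conclusion}
Write $z=(x,y)$. The Cauchy--Schwarz inequality gives $|b(x,\alpha)|\le|y|$. Since $\ell(z)>0$, it follows that $y\ge1$ and that both terms of $\ell(z)$ are non-negative. Thus $y\le t\ell(z)\le T$ and $y-b(x,\alpha)\le2\ell(z)/t\le2D^{2}/T$. Now~\eqref{id} gives the theorem.\qed

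\subsection{Dependence on the determinant}\label{opt}
For $n\ge2$ and a large integer $k$, take
\[q(x)=x_{1}^{2}+\cdots+x_{n-1}^{2}+(k^{2}+1)x_{n}^{2},\qquad\alpha=\bigl(0,\ldots,0,(k^{2}+1)^{-1/2}\bigr),\qquad T=k^{2}.\]
The hypotheses of Theorem~\ref{eucl} hold. An integral solution of $q(x)=y^{2}$ with $1\le y\le T$ has $y\ge k|x_{n}|+1$, hence $|x_{n}|<k$ and
\[y-b(x,\alpha)\ge y-\Bigl(k+\frac{1}{2k}\Bigr)|x_{n}|\ge\frac12.\]
By~\eqref{id}, every such solution satisfies $q(\alpha-x/y)\ge1/y=(\det q-1)/(yT)$.

\section{Extended statement}
When $q$ is not definite, sizes are measured with an auxiliary positive-definite form $q_{0}$ on $\mathbb{R}^{n}$. Write $\|\cdot\|=\sqrt{q_{0}}$. Let $\lambda_{1}$ be the least norm of a non-zero vector of $\mathbb{Z}^{n}$, and let $\|q\|$ be the maximum of $b$ on pairs of unit vectors. The index $i(q)$ is the largest dimension of a subspace on which $q$ vanishes, over the ground field (here $\mathbb{Q}$). Intersecting with the hyperplane $y=0$ shows that $i(Q)$ is $i(q)$ or $i(q)+1$.

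\begin{theo}[{\cite[Theorem 3.1]{ga}}]\label{ext}
Suppose that the matrix of $q$ has integer entries and that $i(Q)>i(q)=j$. Let $\alpha\in\mathbb{R}^{n}$ satisfy $q(\alpha)=1$, let $\beta$ be the operator norm of $b(\cdot,\alpha)$, and put
\[D_{0}=n^{n/2}\bigl(2\max(1,\|q\|)\bigr)^{(n-j)/2}\|\alpha\|\sqrt{\det q_{0}}\]
and $D_{1}=\max\bigl(D_{0}^{1/(j+1)},(\sqrt2/\lambda_{1})^{j}D_{0}\bigr)$. For every $T\ge D_{1}$ there is $(x,y)\in\mathbb{Z}^{n}\times\mathbb{Z}$ with $y\ge1$, $q(x)=y^{2}$,
\[\|x\|^{2}+\|y\alpha\|^{2}\le(\|\alpha\|\beta T)^{2}\quad\text{and}\quad|q(y\alpha-x)|\le2\sqrt2\,\beta D_{1}^{2}\,y/T.\]
\end{theo}

We deduce it from the adelic theorem at the end of \S~\ref{proof}.

\section{Adelic generalization}
\subsection{}\label{not}
We recall the setting of \cite{cds,ras}. Let $K$ be an algebraic extension of $\mathbb{Q}$ and $V(K)$ its space of places. The places above a given place $w$ of a number field $L\subset K$ form a compact open set of measure $[L_{w}:\mathbb{Q}_{w}]/[L:\mathbb{Q}]$, and these sets are a basis of the topology. Each $|\cdot|_{v}$ extends a usual absolute value of $\mathbb{Q}$. The \emph{module} of a positive function $f$ on $V(K)$ is $\exp\int\log f$. The product formula says that $v\mapsto|c|_{v}$ has module $1$ for $c\in K^{\times}$. If $v\mid\infty$, put $\epsilon_{v}=1$ and let $m_{v}$ be the Euclidean norm of a tuple of real numbers. Otherwise put $\epsilon_{v}=0$ and let $m_{v}$ be the maximum norm.

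A \emph{rigid adelic space} is a vector space $U\simeq K^{k}$ with norms $\|z\|_{v}=|M_{v}z|_{v}$ on the spaces $U_{v}=U\otimes_{K}K_{v}$. Here $(M_{v})\in\GL_{k}(\mathbb{A}_{K})$, $\mathbb{A}_{K}=K\otimes_{\mathbb{Q}}\mathbb{A}_{\mathbb{Q}}$ and $|z|_{v}=m_{v}(|z_{1}|_{v},\ldots,|z_{k}|_{v})$. The heights $H(U)$ and $H(z)$ are the modules of $|\det M_{v}|_{v}$ and $\|z\|_{v}$. Subspaces and quotients, with the induced norms, are again rigid, and
\[H(U)=H(G)H(U/G),\qquad H(Kz)=H(z)\]
for a subspace $G$ and a vector $z\ne0$. For a quadratic form $q$, let $\|q\|_{v}$ be the operator norm of its bilinear form. The modules of $\|q\|_{v}$ and $\max(1,\|q\|_{v})$ are written $H(q)$ and $H(1,q)$.

The \emph{size} $S(z)$ is $\sup_{v\mid\infty}\|z\|_{v}$ if $\|z\|_{v}\le1$ for all $v\nmid\infty$, and $+\infty$ otherwise. It is subadditive, and $H(z)\le S(z)$. For a subset $X$ of $U$, let $\lambda^{\Lambda}(X)$ and $\lambda^{\BV}(X)$ be the infima of $H$ and $S$ on $X\setminus\{0\}$. They are positive, by comparison with the standard norms of $K^{k}$. For $*\in\{\Lambda,\BV\}$, the Hermite constant $c^{*}(k)$ of $K$ is the least element of $(0,+\infty]$ such that
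\begin{equation}\label{herm}
\lambda^{*}(U)^{k}\le c^{*}(k)H(U)
\end{equation}
for all rigid adelic spaces $U$ of dimension $k$. As in~\cite{ga}, we assume that $c_{1}=c^{\BV}(1)$ is finite and that $K$ is a Siegel field, which means that every $c^{\Lambda}(k)$ is finite. Number fields and $\overline{\mathbb{Q}}$ are examples. Applying~\eqref{herm} to lines gives, for any proper subspace $G$,
\begin{equation}\label{comp}
\lambda^{\Lambda}(U\setminus G)\le\lambda^{\BV}(U\setminus G)\le c_{1}\lambda^{\Lambda}(U\setminus G).
\end{equation}
In particular every $c^{\BV}(k)$ is finite.

\subsection{Main statement}
Let $E$ be a rigid adelic space of dimension $n\ge1$ and $q$ a quadratic form taking the value $1$ on $E$. Let $V\subset V(K)$ be compact and open. Let $(\alpha_{v},t_{v})_{v}\in(E\times K)\otimes_{K}\mathbb{A}_{K}$ satisfy $q(\alpha_{v})=1$ and $|t_{v}|_{v}>1$ for $v\in V$; we also allow $|t_{v}|_{v}=1$ when $v\mid\infty$. For $v\in V$, put $A_{v}=\|\alpha_{v}\|_{v}$ and let $\beta_{v}$ be the operator norm of $b(\cdot,\alpha_{v})$. Let $|\alpha|$ be the module of the function equal to $A_{v}$ on $V$ and to $1$ elsewhere. Set
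\[i=i(Q),\qquad d=n+1-i,\qquad\mu=\frac{\lambda^{\BV}(E)}{\sqrt2},\qquad\kappa=\min\Bigl(c_{1},\frac{c^{\BV}(d)}{c^{\Lambda}(d)}\Bigr),\]
so that $i,d\ge1$, and then
\[\cT_{0}=c^{\BV}(i)\,c^{\Lambda}(d)\,\bigl(2H(1,q)\bigr)^{d/2}\,|\alpha|\,H(E),\qquad\cT_{1}=4\kappa^{2}\mu^{-i}\cT_{0}^{2}.\]
Let $\cT_{2}=\cT_{0}$ if $i(Q)>i(q)$, and $\cT_{2}=\max(\cT_{0},\cT_{1})$ if $i(Q)=i(q)$. Finally put
\[\cT=\max\bigl(\cT_{2}^{1/i},\,\mu^{1-i}\cT_{2}\bigr),\qquad T_{v}=(2\cT)^{\epsilon_{v}}A_{v}\beta_{v}|t_{v}/2|_{v}\quad(v\in V).\]

\begin{theo}[{\cite[Theorems 4.1 and 4.2]{ga}}]\label{main}
For every $\varepsilon>0$ there is $(x,y)\in E\times K$ with $q(x)=y^{2}\ne0$ and
\begin{align}
m_{v}(\|x\|_{v},|y|_{v})&\le\bigl((1+\varepsilon)\cT\bigr)^{\epsilon_{v}}&&(v\notin V),\label{c1}\\
m_{v}(\|x\|_{v},A_{v}|y|_{v})&\le(1+\varepsilon)^{\epsilon_{v}}T_{v}&&(v\in V),\label{c2}\\
|q(y\alpha_{v}-x)|_{v}&\le\bigl((1+\varepsilon)2\sqrt2\,\cT^{2}\bigr)^{\epsilon_{v}}A_{v}\beta_{v}^{2}\,|y|_{v}/T_{v}&&(v\in V).\label{c3}
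\end{align}
Over a number field this also holds with $\varepsilon=0$.
\end{theo}

We have made explicit two hypotheses that are tacit in the theorems of~\cite{ga}. First, $q$ takes the value $1$. This is assumed in the abstract of~\cite{ga} and is forced by the conclusion. It is automatic if $i(Q)>i(q)$, or if $q$ is regular and isotropic. Second, $V$ is open. This is automatic over a number field, and in general it makes the twisted space rigid. In \S~\ref{last} we weaken it to the condition that the boundary of $V$ has measure zero, and we show that it cannot simply be dropped.

\subsection{Preparatory statements}
Let $W=E\times K$, and identify $E$ with the hyperplane $y=0$. The theorem involves $t_{v}$ only through $|t_{v}|_{v}$, so we take $t_{v}$ real and positive at the archimedean places of $V$.

Fix $v\in V$ and omit it from the notation. The vectors $e=(\alpha,1)$ and $f=(\alpha,-1)$ are zeros of $Q$, and $B(e,f)=2$. Let $r$ be the reflection of $(W_{v},Q)$ that exchanges $te$ and $f$:
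\[r(z)=z+\frac{B(z,p)}{2t}\,p,\qquad p=te-f=\bigl((t-1)\alpha,\,t+1\bigr),\qquad Q(p)=-4t.\]
We put
\[N(x,y)=m_{v}(\|x\|,A|y|)\quad\text{and}\quad\|z\|_{W}=N(r(z)).\]
At places outside $V$ we put $\|(x,y)\|_{W}=m_{v}(\|x\|,|y|)$. All the data, including $V$, come from a number field, and each $A_{v}$ is the absolute value of an element of the corresponding completion. So $W$ is a rigid adelic space. Since $\det r=-1$, its height is $H(W)=|\alpha|H(E)$.

\begin{lemma}\label{local}
For $v\in V$ and $z=(x,y)\in W_{v}$ we have:
\begin{itemize}
\item[(a)] $\|Q\|\le\max(1,\|q\|)$;
\item[(b)] $\|x\|\le2^{\epsilon_{v}/2}\|(x,0)\|_{W}$;
\item[(c)] $|y-b(x,\alpha)|\le2^{\epsilon_{v}/2}\beta\,\|z\|_{W}/|t|$;
\item[(d)] $N(z)\le2^{\epsilon_{v}}|t/2|\,A\beta\,\|z\|_{W}$.
\end{itemize}
\end{lemma}

\begin{proof}
From $b(\alpha,\alpha)=1$ we get $A\beta\ge1$, hence
\begin{equation}\label{by}
m_{v}\bigl(|b(x,\alpha)|,|y|\bigr)\le\beta N(z).
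\end{equation}

(a) The form $B(z,z')=b(x,x')-b(y\alpha,y'\alpha)$ has norm at most $\|q\|$ with respect to $N$, and $r$ preserves it.

(b) The vector $r(x,0)=(x',y')$ differs from $(x,0)$ by a multiple of $p$. So $x=x'-\frac{t-1}{t+1}y'\alpha$, where $|t-1|\le|t+1|$.

(c) We have $b(x,\alpha)-y=B(z,e)=B(r(z),f)/t$. Apply~\eqref{by} to $r(z)$.

(d) As $r$ is an involution, it is enough to bound its operator norm with respect to $N$. We have
\[r(z)=(x,-y)+\frac{t-1}{2}\Bigl(B(z,e)\,e-\frac{B(z,f)}{t}\,f\Bigr),\]
since both sides agree at $e$, at $f$ and on $\{e,f\}^{\perp}$. If $v\nmid\infty$, then by~\eqref{by} each term has norm at most $|t/2|A\beta N(z)$. If $v\mid\infty$, then $e$ and $f$ are orthogonal for $N$ and have norm $\sqrt2A$. By the parallelogram law and~\eqref{by}, the second term has norm at most $(t-1)A\beta N(z)$. The first has norm $N(z)\le A\beta N(z)$.
\end{proof}

Parts (a) and (b) clearly hold outside $V$ as well. Therefore
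\begin{equation}\label{glob}
H(Q)\le H(1,q)\qquad\text{and}\qquad S(x,0)\ge\mu\quad\text{for all }x\in E\setminus\{0\}.
\end{equation}

The next lemma is the classical stretching argument behind Minkowski's inequality for the minima of an ellipsoid, applied to a single hyperplane.

\begin{lemma}\label{stretch}
Let $G$ be a hyperplane of a rigid adelic space $U$ of dimension $k$, and let $*\in\{\Lambda,\BV\}$. Then $\lambda^{*}(U)^{k-1}\lambda^{*}(U\setminus G)\le c^{*}(k)H(U)$.
\end{lemma}

\begin{proof}
Let $\theta=\lambda^{*}(U\setminus G)/\lambda^{*}(U)\ge1$. At each archimedean place, compose the norm with the map that multiplies $G_{v}$ by $\theta$ and fixes its orthogonal complement pointwise. This gives a rigid adelic space of height $\theta^{k-1}H(U)$. Heights and sizes of vectors do not decrease, and on $G$ they are multiplied by $\theta$. So the new minimum is at least $\theta\lambda^{*}(U)$, and~\eqref{herm} gives the result.
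\end{proof}

Let $\cF$ be the set of subspaces of $W$ of dimension $i$ on which $Q$ vanishes. The following inequality is that of the key lemma of \cite[\S~3]{fq}. We obtain it from Gauss's inequality for two linear forms.

\begin{lemma}\label{gauss}
Let $F\in\cF$, let $a\in W/F$ be non-zero, and let $U\subset W$ be the preimage of $Ka$. The zeros of $Q$ in $U$ form a union $F\cup F'$, where $F'\in\cF$ (possibly $F'=F$) and
\[H(F')\le2H(Q)H(a)^{2}H(F).\]
\end{lemma}

\begin{proof}
The form $Q|_{U}$ is non-zero because $\dim U>i$, and it vanishes on the hyperplane $F$. So it is a product $\ell\ell'$ of non-zero linear forms with $F=\ker\ell$. Put $F'=\ker\ell'$. At a place $v$, choose unit vectors $z,z'\in U_{v}$ at which $\ell,\ell'$ respectively attain their norms. If $v\nmid\infty$, both forms attain their norms at one of $z$, $z'$, $z+z'$. If $v\mid\infty$, then $\ell=\ell(z)\langle\cdot,z\rangle$ and $\ell'=\ell'(z')\langle\cdot,z'\rangle$, so $2B(z,z')=\ell(z)\ell'(z')(1+|\langle z,z'\rangle|^{2})$. In both cases
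\[\|\ell\|_{v}\|\ell'\|_{v}\le2^{\epsilon_{v}}\|Q\|_{v}.\]
The quotient norm on $U/F$ is $|\ell(\cdot)|_{v}/\|\ell\|_{v}$. By the product formula, $\|\ell\|_{v}$ therefore has module $H(F)/H(U)$, and likewise $\|\ell'\|_{v}$ has module $H(F')/H(U)$. Thus $H(F)H(F')\le2H(Q)H(U)^{2}$, and $H(U)=H(F)H(a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
Let $\rho$ be the infimum of $S$ on the zeros of $Q$ in $W\setminus E$. It suffices to prove that $\rho\le\cT$. Indeed, some such zero $z=(x,y)$ then satisfies $\|z\|_{W}\le((1+\varepsilon)\cT)^{\epsilon_{v}}$ at every place $v$. Outside $V$ this is~\eqref{c1}. On $V$, Lemma~\ref{local}(d) gives~\eqref{c2}, while \eqref{id} and Lemma~\ref{local}(c) give
\[|q(y\alpha_{v}-x)|_{v}\le\bigl((1+\varepsilon)\sqrt2\,\cT\bigr)^{\epsilon_{v}}\beta_{v}\,|y|_{v}\,|2/t_{v}|_{v},\]
which is~\eqref{c3}. Over a number field there are only finitely many vectors of bounded size, so $\rho$ is attained and $\varepsilon=0$ is allowed.

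Put $R=\rho\min(\rho,\mu)^{i-1}$. By the definition of $\cT$, we only need $R\le\cT_{2}$. Lemma~\ref{stretch}, applied to the hyperplane $F\cap E$ of $F$, and~\eqref{glob} show that
\begin{equation}\label{R}
R\le c^{\BV}(i)H(F)\qquad\text{for every $F\in\cF$ with $F\not\subset E$.}
\end{equation}

Fix a real number $h>2H(1,q)$ and put $C=c^{\Lambda}(d)h^{d/2}H(W)$. The infimum of $H$ on $\cF$ is positive by~\eqref{herm}, and $h>2H(Q)$. We can therefore choose $F\in\cF$ whose height is at most $h/(2H(Q))$ times this infimum. Lemma~\ref{gauss} then yields
\begin{equation}\label{low}
\lambda^{\Lambda}(W/F)\ge h^{-1/2}.
\end{equation}
Applying~\eqref{herm} to $W/F$, we get $H(F)\le C$. If $F\not\subset E$, then $R\le c^{\BV}(i)C$ by~\eqref{R}.

Suppose instead that $F\subset E$, which is possible only if $i(Q)=i(q)$. A zero of $Q$ outside $E$ cannot be orthogonal to $F$, by maximality of $\dim F$. So there is $u\in F$ with $B(u,\cdot)\ne0$. The linear forms $y$ and $B(u,\cdot)$ vanish on $F$ and define hyperplanes $G_{1},G_{2}$ of $W/F$. Lemma~\ref{stretch} for both values of $*$, together with \eqref{comp} and~\eqref{low}, gives
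\[\lambda^{\BV}\bigl((W/F)\setminus G_{j}\bigr)\le\frac{\kappa C}{\sqrt{h}\,H(F)}<s,\qquad\text{where }s=\frac{\kappa C}{\sqrt{2H(Q)}\,H(F)}.\]
Choose $a_{j}\notin G_{j}$ with $S(a_{j})\le s$ for $j=1,2$. One of $a_{1}$, $a_{2}$, $a_{1}+a_{2}$ lies outside $G_{1}\cup G_{2}$. Call it $a$, so that $H(a)\le2s$, and let $F'$ be given by Lemma~\ref{gauss}. If $w\in W$ represents $a$, then $2B(u,w)w-Q(w)u$ is a zero of $Q$ in $F+Kw$ which is not in $E$. Hence $F'\not\subset E$. Moreover $\mu^{i}\le c^{\BV}(i)H(F)$ by \eqref{herm} and~\eqref{glob}. So~\eqref{R} gives
\[R\le c^{\BV}(i)H(F')\le c^{\BV}(i)\,\frac{4\kappa^{2}C^{2}}{H(F)}\le4\kappa^{2}\mu^{-i}\bigl(c^{\BV}(i)C\bigr)^{2}.\]

As $h$ decreases to $2H(1,q)$, the number $c^{\BV}(i)C$ tends to $\cT_{0}$. Hence $R\le\cT_{2}$.\qed

\medskip
To obtain Theorem~\ref{ext}, take $K=\mathbb{Q}$, $V=\{\infty\}$ and $E=\mathbb{Q}^{n}$, with the norm $\sqrt{q_{0}}$ at infinity and the standard norms elsewhere. Then $H(E)=\sqrt{\det q_{0}}$, $\lambda^{\BV}(E)=\lambda_{1}$ and $H(1,q)=\max(1,\|q\|)$. Over $\mathbb{Q}$ we have $c^{*}(k)=\gamma_{k}^{k/2}\le k^{k/2}$, and $i^{i}d^{d}\le n^{n}$ by convexity of $s\mapsto s\log s$. Thus $\cT\le D_{1}$, and we apply Theorem~\ref{main} with $t_{\infty}=T/\cT$ and $\varepsilon=0$, changing the sign of $(x,y)$ if necessary.

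\subsection{}\label{last}
We end with compact sets $V$ that are not open, which occur only when $[K:\mathbb{Q}]$ is infinite.

Theorem~\ref{main} remains true if the boundary of $V$ has measure zero. The conditions on $\alpha_{v}$ and $t_{v}$ hold on a compact open neighbourhood of $V$. Inside it, choose compact open sets $V^{-}\subset V\subset V^{+}$ whose difference has arbitrarily small measure. Use the reflected norm on $V^{-}$ and the product norm outside $V^{+}$. On $V^{+}\setminus V^{-}$, use the product norm scaled by a fixed id\`ele, large enough that the result dominates both norms. The inequalities of Lemma~\ref{local} and~\eqref{glob} survive an increase of the norms, so the proof applies. The height $H(W)$ is arbitrarily close to $|\alpha|H(E)$, and the error is absorbed in $\varepsilon$.

For an arbitrary compact set the statement fails. Take $E=K=\overline{\mathbb{Q}}$ with the standard norms, and $q(x)=x^{2}$. For $p=3,5$, the places above $p$ form a Cantor set with an atomless probability measure, so they contain a nowhere dense compact set $V_{p}$ of measure at least $1/2$. Let $V=V_{3}\cup V_{5}$ and $t_{v}=1/15$, with $\alpha_{v}=1$ above $3$ and $\alpha_{v}=-1$ elsewhere. Then $\cT=\sqrt2$, and a solution has $x=\pm y$. By~\eqref{c1}, we have $|y|_{v}\le(1+\varepsilon)^{\epsilon_{v}}$ on a dense set of places, hence everywhere, since $|y|_{v}$ is locally constant. On one of $V_{3}$, $V_{5}$ we have $y\alpha_{v}-x=\pm2y$, and there~\eqref{c3} gives $|y|_{v}\le1/3$. The product formula yields $1\le(1+\varepsilon)/\sqrt3$, which is false for $\varepsilon=1/2$.

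\begin{thebibliography}{MMM}

\bibitem[Ba]{ba} C. Bavard. Invariant d'Hermite isotrope et densit\'e des r\'eseaux orthogonaux lorentziens. \emph{Comment. Math. Helv.} 82. 2007. p. 39--60.

\bibitem[BD]{bd} B. J. Birch and H. Davenport. Quadratic equations in several variables. \emph{Proc. Cambridge Philos. Soc.} 54. 1958. p. 135--138.

\bibitem[Ca]{ca} J. W. S. Cassels. Bounds for the least solutions of homogeneous quadratic equations. \emph{Proc. Cambridge Philos. Soc.} 51. 1955. p. 262--264.

\bibitem[Ga1]{ras} \'E. Gaudron. Minima and slopes of rigid adelic spaces. In \emph{Arakelov geometry and diophantine applications}. Lecture Notes in Math. 2276. Springer. 2021. p. 37--76.

\bibitem[Ga2]{ga} \'E. Gaudron. Adelic approximation on spheres. 2024. \texttt{arXiv:2403.11714}.

\bibitem[GR1]{cds} \'E. Gaudron and G. R\'emond. Corps de Siegel. \emph{J. reine angew. Math.} 726. 2017. p. 187--247.

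\bibitem[GR2]{fq} \'E. Gaudron and G. R\'emond. Espaces ad\'eliques quadratiques. \emph{Math. Proc. Cambridge Philos. Soc.} 162. 2017. p. 211--247.

\bibitem[KM]{km} D. Kleinbock and K. Merrill. Rational approximation on spheres. \emph{Israel J. Math.} 209. 2015. p. 293--322.

\bibitem[Mo]{mo} N. Moshchevitin. Eine Bemerkung \"uber positiv definite quadratische Formen und rationale Punkte. \emph{Math. Z.} 285. 2017. p. 1381--1388.

\bibitem[Sc]{sc} H. P. Schlickewei. Kleine Nullstellen homogener quadratischer Gleichungen. \emph{Monatsh. Math.} 100. 1985. p. 35--45.

\bibitem[Va]{va} J. D. Vaaler. Small zeros of quadratic forms over number fields. \emph{Trans. Amer. Math. Soc.} 302. 1987. p. 281--296.

\end{thebibliography}
\end{document}
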